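# A Giraud theorem for sheaves on quantales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which categories are categories of sheaves on an involutive quantale. They are exactly the duals of the varieties generated by a complete lattice with order-reversing unary operations. Intrinsically, they are the locally presentable categories that have a suitable object of truth values and whose duals have effective equivalence relations. No commutativity, distributivity or modularity is assumed. We also give an elementary necessary and sufficient condition for the sheaves on an arbitrary small involutive quantaloid to form a topos.

## 1. Introduction

Sheaves on involutive quantales were introduced as a noncommutative counterpart of Grothendieck toposes. This raises two basic questions. Which categories arise in this way? When is such a category a topos? We answer both.

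### 1.1 Sheaves

An *involutive quantaloid* is a category whose hom-sets are complete lattices, with composition preserving joins in each variable, and with a join-preserving involution $r\mapsto r^\circ$ that fixes objects and reverses arrows. With one object it is a *unital involutive quantale*. A *map* is an arrow $f$ with $1\le f^\circ f$ and $ff^\circ\le1$. A *projection* is an arrow $p=p^\circ=pp$, and a *congruence* is a projection $\ge1$.

For a small involutive quantaloid $Q$, define the involutive quantaloid $\mathrm{Proj}(Q)$ as follows. An object is a family $(X_i)$ of objects of $Q$ with a matrix $p=(p_{ij}:X_j\to X_i)$ such that $p=p^\circ=pp$. An arrow $p\to q$ is a matrix $r=qrp$. Let $\mathrm{Dist}(Q)$ be the full part on the matrices $p\ge1$. The two standard categories of sheaves are the categories of maps
$$\mathrm{Set}(Q)=\mathrm{Map}\,\mathrm{Proj}(Q),\qquad W(Q)=\mathrm{Map}\,\mathrm{Dist}(Q).$$

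The first is the category of $Q$-sets [G, R]. The second is Walters' construction, equivalent to the category of symmetrically complete symmetric $Q$-categories [Wa, HS2]. The category $\mathrm{Sh}(Q)$ of [HS2] is $W(Q_{\rm ssi})$, where $Q_{\rm ssi}$ splits the projections of $Q$.

### 1.2 Previous results

Walters [Wa] proved that $\mathrm{Sh}(C,J)\simeq W(\mathcal R(C,J))$, where $\mathcal R(C,J)$ is the quantaloid of closed cribles of a site. Heymans and Stubbe axiomatised these quantaloids [HS1]. They then showed that the relations between $Q$-sheaves are the relations of a topos exactly when $Q$ is modular, locally localic and weakly semi-simple [HS2]. These conditions are not necessary for the sheaves themselves to form a topos (Example 6.3). Hu and Shen [HuS] settled the topos question for sets valued in a commutative divisible quantale. Resende [R] identified the sheaves on the quantale of an étale groupoid, and remarked that few concrete examples were known.

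Beyond toposes, quantaloids of distributors have been axiomatised [CKW], and several necessary properties of their categories of maps are known. There are image factorisations [GH]. Cauchy complete categories enriched in a commutative quantale are dual to a quasivariety [CFH], a result related to the algebraic theory of completely distributive enriched categories [PZ, BK]. I know of no earlier characterisation of the sheaf categories, and of no general topos criterion.

### 1.3 New results

An *operation* on a complete lattice $A$ will mean a function $F:A^I\times A^J\to A$, for sets $I,J$, such that $F(x;y)$ preserves order in $x$ and reverses it in $y$. A *negation* is any order-reversing function $A\to A$. An *algebra* is a complete lattice with a family of operations. Homomorphisms preserve all joins, all meets and the operations.

For a set $\mathcal A$ of algebras of one signature, $SP(\mathcal A)$ is the category of algebras embeddable in products of members of $\mathcal A$. The *variety* $HSP(\mathcal A)$ consists of their homomorphic images.

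**Theorem A (duality).** *Make a unital involutive quantale $Q$ into an algebra with the negations*
$$\neg_b\,a=\bigvee\{c\mid ac^\circ\le b\}\qquad(b\in Q).$$
*Then $\mathrm{Set}(Q)^{\rm op}\simeq HSP(Q)$ and $W(Q)^{\rm op}\simeq SP(Q)$.*

For $Q=2$ this is Tarski's duality between sets and complete atomic Boolean algebras.

A *truth-value object* in a category $\mathcal E$ with products is an object $\Omega$, together with complete lattice structures on the sets $\mathcal E(X,\Omega)$ whose joins and meets are preserved by precomposition, such that:

* **(Ω1)** every object has a strong monomorphism into a power of $\Omega$;
* **(Ω2)** $\Omega$ is injective with respect to strong monomorphisms;
* **(Ω3)** every morphism $\omega:\Omega^I\to\Omega$ has the form $\omega(x)=F(x;x)$, for a morphism $F:\Omega^I\times\Omega^I\to\Omega$ that induces an operation on each $\mathcal E(X,\Omega)$.

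Such an object need not be unique.

**Theorem B (Giraud theorem).** *For a category $\mathcal E$ the following are equivalent.*

1. *$\mathcal E\simeq\mathrm{Set}(Q)$ for a unital involutive quantale $Q$.*
2. *$\mathcal E\simeq\mathrm{Set}(Q)$ for a small involutive quantaloid $Q$.*
3. *$\mathcal E^{\rm op}\simeq HSP(A)$ for a complete lattice $A$ with a set of negations.*
4. *$\mathcal E$ is locally presentable and has a truth-value object, and equivalence relations in $\mathcal E^{\rm op}$ are effective.*
5. *$\mathcal E^{\rm op}\simeq HSP(A)$ for an algebra $A$.*

*The following are also equivalent.*

* (2′) *$\mathcal E\simeq W(Q)$ for a small involutive quantaloid $Q$.*
* (3′) *$\mathcal E^{\rm op}\simeq SP(\mathcal A)$ for a set $\mathcal A$ of complete lattices with a set of negations.*
* (4′) *$\mathcal E$ is locally presentable and has a truth-value object.*
* (5′) *$\mathcal E^{\rm op}\simeq SP(\mathcal A)$ for a set $\mathcal A$ of algebras.*

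Thus every complete ortholattice, Heyting algebra, modal algebra or residuated lattice generates the dual of a category of quantale sheaves. Axiom (Ω3) cannot be dropped from (4′) (§5.3).

For the topos criterion put $C=\mathrm{Map}(Q)$. A family of maps $u$ with common codomain is a *cover* if $\bigvee uu^\circ=1$. For a family $X=(X_i)$ of objects let $P_X$ be the presheaf $\coprod_iC(-,X_i)$. A congruence matrix $\theta$ on $X$ gives an equivalence relation $\tau\theta$ on $P_X$: it relates $x:U\to X_i$ to $y:U\to X_j$ when $xy^\circ\le\theta_{ij}$. Conversely, for an equivalence relation $S$ on the presheaf $P_X$, let $\langle S\rangle$ be the least congruence with $S\subseteq\tau\langle S\rangle$.

**Theorem C (topos criterion).** *$W(Q)$ is a topos if and only if both of the following hold.*

* **(T1)** *Every $2\times2$ congruence $\theta$ equals $\langle\tau\theta\rangle$.*
* **(T2)** *For every triple $X$ of objects, every equivalence relation $S$ on $P_X$ and every $(a,b)\in\tau\langle S\rangle$, the maps $u$ with $(au,bu)\in S$ form a cover.*

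*In that case the covering sieves form a Grothendieck topology $J$, and $W(Q)\simeq\mathrm{Sh}(C,J)$.*

The criterion also applies to $\mathrm{Sh}(Q)$ and, by Lemma 2.2, to $\mathrm{Set}(Q)$. For $W(Q)$ and $\mathrm{Sh}(Q)$ with $Q$ finite, it is a finite test.

## 2. The category of maps

For a map $f$ we have
$$fr\le s\iff r\le f^\circ s,\qquad rf^\circ\le s\iff r\le sf .$$
Comparable maps are equal, since $f\le g$ gives $g\le gf^\circ f\le gg^\circ f\le f$. So parallel maps $f,g$ are equal exactly when $1\le g^\circ f$.

An *embedding* is a map with $m^\circ m=1$. A *sum* $\bigoplus X_i$ is an object covered by embeddings $\iota_i$ of the $X_i$, with $\iota_i^\circ\iota_j=0$ for $i\ne j$. Arrows between sums are matrices. A projection $p$ *splits* if $p=s^\circ s$ with $ss^\circ=1$. If $p$ is a congruence, $s$ is then a map and a cover.

Both $\mathrm{Proj}(Q)$ and $\mathrm{Dist}(Q)$ have sums. Projections split in the first, and congruences in the second. We identify each object $T$ of $Q$ with the matrix $(1_T)$, and call maps $T\to X$ *elements* of $X$. An object of $\mathrm{Dist}(Q)$ is covered by its elements, because the columns of its matrix already cover it.

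The first lemma is standard; compare [FS, CKW].

**Lemma 2.1.** *Let $R$ be an involutive quantaloid with sums, and $Q$ a small full subquantaloid.*

(a) *If congruences split and every object is covered by maps from objects of $Q$, then $R\simeq\mathrm{Dist}(Q)$.*

(b) *If projections split and every $X$ receives an arrow $s_X$ from a sum of objects of $Q$ with $s_Xs_X^\circ=1$, then $R\simeq\mathrm{Proj}(Q)$.*

*Proof.* In (a), choose $s_X$ to be a cover by such a sum. In both cases send $X$ to the matrix $s_X^\circ s_X$ and $r:X\to Y$ to $s_Y^\circ rs_X$. This functor preserves joins and the involution. Its inverse on hom-sets is $t\mapsto s_Yts_X^\circ$. By the splitting hypothesis it is surjective on objects up to invertible maps. ∎

**Lemma 2.2.** *Let $\lambda$ be an infinite cardinal at least the number of arrows of $Q$. Let $Q'\subseteq\mathrm{Proj}(Q)$ be the full part on the matrices indexed by subsets of $\lambda$. Then $\mathrm{Set}(Q)\simeq W(Q')$.*

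*Proof.* Let $p$ be a projection matrix indexed by $I$. Each join $p_{ik}=\bigvee_jp_{ij}p_{jk}$ needs at most $\lambda$ terms. Adjoining the needed indices countably many times, we enlarge any finite subset of $I$ to a set $K$ of size at most $\lambda$ whose block $p_{KK}$ is a projection.

Put $f_K=p_{IK}p_{KK}$. Then $f_K^\circ f_K=p_{KK}$ and
$$\bigvee_Kf_Kf_K^\circ=\bigvee_Kp_{IK}p_{KK}p_{KI}=p^3=p.$$
So the $f_K$ are maps covering $p$, and Lemma 2.1(a) applies. ∎

For the nonsymmetric analogue of the factorisation in the next lemma, see [GH].

**Lemma 2.3.** *Suppose $R$ has sums and split congruences. In $\mathrm{Map}(R)$:*

(a) *A map $g$ factors through a cover $q$ if and only if $q^\circ q\le g^\circ g$. It factors through an embedding $m$ if and only if $gg^\circ\le mm^\circ$. Every map is a cover followed by an embedding.*

(b) *Sums are coproducts. The colimit of a small diagram $(D_i)$ is the splitting of the least congruence on $\bigoplus D_i$ that contains the transition maps.*

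(c) *The jointly epic families are the covers, and the strong monomorphisms are the embeddings.*

*Proof.* (a) Both conditions are clearly necessary. If they hold, $gq^\circ$ and $m^\circ g$ respectively are maps. They give the factorisations because comparable maps are equal. Given $f$, split $f^\circ f=q^\circ q$. Then $m=fq^\circ$ satisfies $mq=f$ and $m^\circ m=1$.

(b) A row of arrows is a map exactly when each entry is, so sums are coproducts. For a transition map $d:D_i\to D_j$, the equation $h_jd=h_i$ is equivalent to $d\le h_j^\circ h_i$. Now use (a).

(c) Covers are clearly jointly epic. For $c=c^\circ\le1_Y$, split the congruence $\begin{pmatrix}1&c\\c&1\end{pmatrix}$ on $Y\oplus Y$. This gives maps $j_1,j_2$ out of $Y$ with $j_2^\circ j_1=c$. Hence $j_1g=j_2g$ exactly when $gg^\circ\le c$.

Taking $c=\bigvee f_if_i^\circ$ shows that a jointly epic family $(f_i)$ covers. Taking $c=mm^\circ$ shows that an embedding $m$ is an equaliser, hence a strong monomorphism. Conversely, when a strong monomorphism is factored as in (a), the cover is invertible. ∎

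**Lemma 2.4.** *$W(Q)$ and $\mathrm{Set}(Q)$ are locally presentable.*

*Proof.* By Lemma 2.2 it suffices to treat $W(Q)$, which is cocomplete. Fix an infinite regular cardinal $\kappa$ larger than the number of arrows of $Q$. Call an object *small* if fewer than $\kappa$ elements cover it. Up to isomorphism the small objects form a set. We show that they are a strong generator of $\kappa$-presentable objects, which suffices by [AR, 1.20].

They generate, since elements cover. Suppose every map from a small object to $Z$ factors through a monomorphism $f:Y\to Z$. Then $f$ is a cover. Given elements $y,y'$ of $Y$, factor the pair $fy,fy'$ as $mx,mx'$, with $m$ an embedding of a small object. Write $m=fn$. Then $y=nx$ and $y'=nx'$, so
$$y'^\circ f^\circ fy=x'^\circ x\le y'^\circ y.$$
Thus $f^\circ f=1$, and $f$ is invertible.

Now let $(D_i,d_{ji})$ be a $\kappa$-directed diagram with colimit $c_i:D_i\to Z$. The congruence in Lemma 2.3(b) has entries $c_k^\circ c_i=\bigvee_{j\ge i,k}d_{jk}^\circ d_{ji}$. A $\kappa$-directed join in $Q$ is attained. So for any set $Y$ of fewer than $\kappa$ elements of $D_i$, some $j\ge i$ satisfies
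$$(c_iy')^\circ(c_iy)=(d_{ji}y')^\circ(d_{ji}y)\qquad(y,y'\in Y).\tag{1}$$
By Lemma 2.3(a), the joint image of $Y$ in $Z$ then lifts to $D_j$.

Let $X$ be covered by fewer than $\kappa$ elements $x$, and let $f:X\to Z$. In each inequality
$$1\le(fx)^\circ(fx)=\bigvee_{i,y}(fx)^\circ(c_iy)(c_iy)^\circ(fx)$$
fewer than $\kappa$ terms suffice. Hence $f$ factors through the joint image of a single set $Y$ as above, and so through some $c_j$. Finally, if $c_ig=c_ih$ for $g,h:X\to D_i$, then (1) applied to the elements $gx,hx$ gives $d_{ji}g=d_{ji}h$. ∎

## 3. From algebras to quantales

The following construction extends the conjugate operators of Jónsson and Tarski [JT] and the quantale of an ortholattice [MP].

Let $\mathcal K$ be a class of algebras of one signature. Define $R(\mathcal K)$ to have the members of $\mathcal K$ as objects. An arrow $A\to B$ is a pair of join-preserving functions $u:A\to B$ and $v:B\to A$ such that, for every operation $F$ and all appropriate tuples,
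$$uF(x;vy)\le F(ux;y),\qquad vF(x;uy)\le F(vx;y).\tag{2}$$
Put $(u',v')(u,v)=(u'u,vv')$ and $(u,v)^\circ=(v,u)$. Composites satisfy (2), because
$$u'uF(x;vv'y)\le u'F(ux;v'y)\le F(u'ux;y).$$
If $(u,v)$ is the pointwise join of arrows $(u_k,v_k)$, then
$$u_kF(x;vy)\le u_kF(x;v_ky)\le F(u_kx;y)\le F(ux;y).$$
The second inequality of (2) is checked symmetrically. So $R(\mathcal K)$ is an involutive quantaloid. Its hom-lattices are sets even if there is a proper class of operations, a case that occurs in §5.2.

**Proposition 3.1.** *For a set $\mathcal A$ of algebras, $SP(\mathcal A)^{\rm op}\simeq W(R(\mathcal A))$. For an algebra $A$, $HSP(A)^{\rm op}\simeq\mathrm{Set}(R(\{A\}))$.*

*Proof.* Let $\mathcal K$ be $SP(\mathcal A)$ or $HSP(A)$. It is closed under products and subalgebras, and in the second case under homomorphic images.

*Maps.* An arrow $(u,v)$ is a map exactly when $u\dashv v$. In that case $v$ preserves meets as well as joins, and
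$$vF(x;y)\le vF(x;uvy)\le F(vx;vy),\qquad uF(vx;vy)\le F(uvx;y)\le F(x;y).$$
By adjointness these give $vF(x;y)=F(vx;vy)$, so $v$ is a homomorphism. Conversely, a homomorphism $v$ has a left adjoint $u$, and (2) follows from
$$F(x;vy)\le F(vux;vy)=vF(ux;y),\qquad vF(x;uy)=F(vx;vuy)\le F(vx;y).$$
Thus $\mathrm{Map}\,R(\mathcal K)\cong\mathcal K^{\rm op}$. Covers correspond to injective homomorphisms, and embeddings to surjective ones.

*Sums.* The projections $\pi_i$ of a product have left adjoints $e_i$, which insert $0$ in the other coordinates. We have $\pi_ie_j=\delta_{ij}$ and $\bigvee e_i\pi_i=1$. So products of algebras are sums in $R(\mathcal K)$.

*Congruences split.* A congruence on $B$ is a pair $(u,u)$ with $u$ a join-preserving closure operator. Its fixed points are closed under joins and meets. For tuples $x,y$ of fixed points, (2) gives $uF(x;y)\le F(x;y)$. So the fixed points form a subalgebra, and the cover dual to its inclusion splits $(u,u)$.

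Every member of $SP(\mathcal A)$ is covered by a sum of members of $\mathcal A$. Lemma 2.1(a) now gives the first assertion. From here on let $\mathcal K=HSP(A)$.

*Projections split.* First take a projection $(c,c)\le1$ on $B$, and put $x\sim x'$ when $cx=cx'$. This relation is compatible with joins. For related tuples $x\sim x'$ and $y\sim y'$,
$$c\bigwedge x_i\le\bigwedge cx_i\le\bigwedge x_i',\qquad cF(x;y)\le cF(x;cy')\le F(cx;y')\le F(x';y').$$
Apply $c$ and use symmetry: $\sim$ is compatible with meets and operations too. The quotient homomorphism $v:B\to B/{\sim}$ has the left adjoint $u[x]=cx$. Since $uv=c$ and $vu=1$, this splits $(c,c)$.

For an arbitrary projection $p$, split the congruence $1\vee p=q^\circ q$. Then $qpq^\circ$ is a projection below $1$, say with splitting $s$, and $sq$ splits $p$.

Finally, any $B\in\mathcal K$ is an image of a subalgebra $B'$ of some $A^I$. So there are a cover $q:A^I\to B'$ and an embedding $m:B\to B'$ in $R(\mathcal K)$. The arrow $s=m^\circ q$ satisfies $ss^\circ=1$, and Lemma 2.1(b) applies. ∎

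## 4. From quantales to algebras

**Lemma 4.1.** *Let $\mathcal E$ have coproducts, and let $L$ be a contravariant functor from $\mathcal E$ to algebras. Suppose that $L$ is faithful, reflects isomorphisms, and takes coproducts to products and epimorphisms to injections. Suppose also that every subalgebra of every $LX$ is the image of $Le$ for an epimorphism $e$. Then $L$ is full, and its essential image is closed under products and subalgebras.*

*Proof.* Only fullness needs an argument. The graph of a homomorphism $h:LY\to LX$ is a subalgebra of $L(X+Y)$. So it is the image of $Le$ for an epimorphism $e=[f,g]:X+Y\to Z$. Then $Lg$ is bijective and $h\circ Lg=Lf$. Hence $g$ is invertible and $h=L(g^{-1}f)$. ∎

Fix a small involutive quantaloid $Q$. Let $G$ be the sum of all its objects, with embeddings $\iota_T:T\to G$. Put
$$LX=\mathrm{Proj}(Q)(X,G),\qquad \neg_b\varphi=\bigvee\{\psi\in LX\mid\varphi\psi^\circ\le b\}\quad(b:G\to G).$$
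These negations encode the inner product $\varphi\psi^\circ$ of the Hilbert module attached to $X$ in [R].

For a map $f$, the function $Lf:\varphi\mapsto\varphi f$ preserves joins. It preserves meets because it has the left adjoint $\psi\mapsto\psi f^\circ$. It preserves negations because
$$\psi\le\neg_b(\varphi f)\iff\psi f^\circ\le\neg_b\varphi\iff\psi\le(\neg_b\varphi)f.$$
The functor $L$ takes sums to products, covers to injections and embeddings to surjections.

The rows of the matrix of $X$, followed by the embeddings $\iota_T$, give $\varphi_i\in LX$ with $\bigvee\varphi_i^\circ\varphi_i=1_X$. So for parallel arrows $r,r'$ into $X$,
$$(\varphi r\le\varphi r'\text{ for all }\varphi\in LX)\ \Longrightarrow\ r\le r'.\tag{3}$$
Hence $L$ is faithful. If $Lf$ is bijective, its left adjoint is its inverse, and (3) gives $f^\circ f=1$ and $ff^\circ=1$. So $L$ reflects isomorphisms.

The key step is an analogue of the double commutant theorem.

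**Lemma 4.2.** *For $X\in\mathrm{Set}(Q)$, every subalgebra $S$ of $LX$ is the image of $Lq$ for a cover $q$. Equivalently, $S=\{\psi\mid\psi\rho=\psi\}$ for a congruence $\rho$ on $X$.*

*Proof.* First let $X\in W(Q)$, so that its elements cover it. Let $\rho:X\to X$ be the largest arrow with $\varphi\rho\le\varphi$ for all $\varphi\in S$. Then $1\le\rho=\rho\rho$. We show that $\rho$ is symmetric.

Fix an element $x:T\to X$. For $\varphi\in S$, let $b(\varphi)$ be the largest $b$ with $b\iota_T\le\varphi x$. Put
$$\alpha_x=\bigwedge_{\varphi\in S}\neg_{b(\varphi)}\varphi\ \in S.$$
For any $\alpha\in LX$,
$$\alpha\le\alpha_x\iff(\varphi\alpha^\circ\iota_Tx^\circ\le\varphi\text{ for all }\varphi\in S)\iff\alpha^\circ\iota_T\le\rho x .$$
The arrow $\alpha=\iota_Tx^\circ\rho^\circ$ satisfies the last condition with equality. Therefore
$$\iota_T^\circ\alpha_x=x^\circ\rho^\circ.\tag{4}$$
Since $\alpha_x\in S$, we have $\alpha_x\rho\le\alpha_x$, and so $x^\circ\rho^\circ\rho\le x^\circ\rho^\circ$. The elements cover $X$, so $\rho\le\rho^\circ\rho\le\rho^\circ$. Thus $\rho$ is a congruence.

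Now suppose $\psi\rho=\psi$. Let $b_x$ be the largest $b$ with $\iota_T^\circ b\le x^\circ\psi^\circ$. By (4),
$$\chi\le\neg_{b_x}\alpha_x\iff x^\circ\rho\chi^\circ\le x^\circ\psi^\circ .$$
This holds for all $x$ exactly when $\chi\rho\le\psi$, that is, when $\chi\le\psi$. Hence $\psi=\bigwedge_x\neg_{b_x}\alpha_x$ lies in $S$. So $S=\{\psi\mid\psi\rho=\psi\}$, which is the image of $Lq$ for the splitting $q$ of $\rho$.

A general object $X$, with matrix $p$, has the embedding $m=p$ into the object $1\vee p$ of $W(Q)$. By the first case, $(Lm)^{-1}(S)$ is the image of some $Lq$. As $Lm$ is surjective, $S$ is the image of $L(qm)$. Factor $qm$ as a cover $q'$ followed by an embedding. Then $S$ is the image of $Lq'$. ∎

**Proposition 4.3.** *$L$ induces equivalences*
$$W(Q)^{\rm op}\simeq SP(\{LT\mid T\in Q\}),\qquad\mathrm{Set}(Q)^{\rm op}\simeq HSP(LG).$$

*Proof.* Lemma 4.1 applies to both categories. Every object of $W(Q)$ is covered by a sum of objects $T$, which gives the first equivalence.

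Every object of $\mathrm{Set}(Q)$ embeds in an object of $W(Q)$, and each $LT$ is an image of $LG$. So $L$ takes values in $HSP(LG)$. It remains to show that its essential image is closed under quotients.

Let $K$ be the kernel of a homomorphism out of $LX$. It is a subalgebra of $L(X\oplus X)$, so by Lemma 4.2 it is described by a congruence on $X\oplus X$. Since $K$ is reflexive, (3) shows that all four entries of this congruence are $\le1$. Hence, for some $c\le1_X$,
$$K=\{(\varphi,\psi)\mid\varphi c\le\psi,\ \psi c^\circ\le\varphi\}.$$
Every pair $(\varphi,\varphi c)$ lies in $K$. By symmetry $(\varphi c,\varphi)\in K$, so $c^\circ\le c$ by (3). By transitivity $(\varphi,\varphi cc)\in K$, so $c\le cc$.

Thus $c$ is a projection, and $c=mm^\circ$ for an embedding $m$. Now $K=\{(\varphi,\psi)\mid\varphi c=\psi c\}$ is the kernel of the surjection $Lm$. ∎

If $Q$ has one object then $LG=Q$. This proves **Theorem A**.

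## 5. Proof of Theorem B

The implication (1)⇒(2) is trivial. Proposition 4.3 gives (2)⇒(3) and (2′)⇒(3′). Proposition 3.1 gives (5)⇒(1) and (5′)⇒(2′). We now close both cycles.

### 5.1 (3)⇒(4) and (3′)⇒(4′)

Let $\mathcal E^{\rm op}=\mathcal K$ be $SP(\mathcal A)$, or $HSP(\mathcal A)$ with $\mathcal A=\{A\}$. By Proposition 3.1 and §2, $\mathcal E$ is locally presentable, and its strong monomorphisms are dual to the surjective homomorphisms.

As usual, $\mathcal K$ has a free algebra on each set $I$: the subalgebra of $\prod_{B\in\mathcal A}B^{B^I}$ generated by the coordinate functions. Let $\Omega$ be dual to the free algebra on one generator. Then $\mathcal E(X,\Omega)$ is the algebra dual to $X$. This gives the lattice structures and (Ω2). Every algebra is an image of a free one, which is (Ω1).

The algebra $\mathcal E(\Omega^I,\Omega)$ is generated by the product projections. The morphisms $\omega$ that admit an $F$ as in (Ω3) include these projections and are closed under joins and meets. They are also closed under negations: if $F(x;y)$ serves for $\omega$, then $\neg F(y;x)$ serves for $\neg\omega$. This proves (Ω3).

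In $HSP(A)$, an internal equivalence relation is a compatible equivalence relation on an algebra. It is the kernel pair of its quotient, hence effective.

### 5.2 (4)⇒(5) and (4′)⇒(5′)

Put $LX=\mathcal E(X,\Omega)$. Take as signature all morphisms $\Omega^I\times\Omega^I\to\Omega$ that induce operations. The functor $L$ takes coproducts to products and epimorphisms to injections, and it is faithful by (Ω1).

Suppose $Lf$ is bijective, where $f:X\to Y$. Then $f$ is epic by (Ω1). A strong monomorphism $X\to\Omega^I$ factors through $f$, so $f$ is also a strong monomorphism. Hence $f$ is invertible.

Let $S\subseteq LX$ be a subalgebra, and let $\sigma:X\to\Omega^S$ have the members of $S$ as components. Factor $\sigma=me$ with $e$ epic and $m$ a strong monomorphism [AR, 1.61]. By (Ω2), the image of $Le$ is $\{\omega\sigma\mid\omega:\Omega^S\to\Omega\}$. This set contains $S$. It equals $S$, because (Ω3) gives $\omega\sigma=F(\sigma;\sigma)\in S$.

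So Lemma 4.1 applies. If $\mathcal G$ is a generating set of $\mathcal E$, every object is an epimorphic image of a coproduct of members of $\mathcal G$. Hence $\mathcal E^{\rm op}\simeq\mathcal K:=SP(L\mathcal G)$, which is (5′).

Now suppose equivalence relations in $\mathcal K$ are effective. A compatible equivalence relation $K$ on $B\in\mathcal K$ is a subalgebra of $B^2$, and so is an equivalence relation in $\mathcal K$. It is therefore the kernel of a homomorphism $B\to B'$ in $\mathcal K$, and $B/K$ embeds in $B'$. Thus $\mathcal K$ is closed under homomorphic images, and $\mathcal K=HSP(\prod_{X\in\mathcal G}LX)$. This completes the proof of **Theorem B**. ∎

### 5.3 Axiom (Ω3) is needed

**Proposition 5.1.** *Some locally finitely presentable category has an object $\Omega$ satisfying every requirement on a truth-value object except (Ω3), but is not equivalent to any $W(Q)$.*

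*Proof.* Let $A$ be the seven-element lattice
$$0<a_1,a_1',a_2,a_2'<t<1,$$
with the four middle elements incomparable. Define $\omega(a_1,a_2)=1$, and $\omega(x,y)=0$ otherwise. Let $\mathcal K=SP(A)$, where subalgebras and homomorphisms now respect $\omega$ and all joins and meets. Its monomorphisms are the injections and its strong epimorphisms are the surjections. As in §5.1, the free algebra on one generator gives an $\Omega$ satisfying (Ω1) and (Ω2).

*Presentability.* A subalgebra $B\subseteq A^I$ is closed in the product topology. Indeed, if $b^{ij}\in B$ agrees with $z$ at $i$ and $j$, then $z=\bigvee_i\bigwedge_jb^{ij}$. So $B$ is the cofiltered limit of its images in finite powers of $A$. The nonempty fibres of a homomorphism are intervals, hence closed. So homomorphisms into $A$, and therefore all homomorphisms, are continuous.

Consider a homomorphism from a cofiltered limit to a finite member of $\mathcal K$. By compactness it factors, essentially uniquely, through a continuous function on some stage. At a later stage this function preserves $0,1,\wedge,\vee,\omega$, and by continuity it then preserves all joins and meets. So the finite members are finitely presentable in the cocomplete category $\mathcal K^{\rm op}$, which is therefore locally finitely presentable.

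*The obstruction.* Suppose $\mathcal K^{\rm op}\simeq W(Q)$. Consider the subalgebras $A_0=\{0,t,1\}$ and $A_i=A_0\cup\{a_i,a_i'\}$ for $i=1,2$. The inclusions $A_0\subseteq A_i\subseteq A$ are dual to covers $q_i:X\to X_i$ and $r_i:X_i\to X_0$, with $r_1q_1=r_2q_2$.

Swapping $a_i$ and $a_i'$ is an involutive automorphism of $A_i$ with fixed subalgebra $A_0$. By Lemma 2.3(b), its dual $g_i$ satisfies $r_i^\circ r_i=1\vee g_i$. The homomorphism $h_i:A_i\to\{0,1\}$ that sends only $1$ to $1$ is dual to an embedding $m_i:Y\to X_i$. We have $g_im_i=m_i$ and $r_1m_1=r_2m_2$. Hence
$$s:=q_i^\circ m_i=(r_iq_i)^\circ(r_im_i)$$
does not depend on $i$.

Now $s^\circ s=1$ and $ss^\circ\le q_1^\circ q_1\wedge q_2^\circ q_2$. The last congruence is $1$, because the corresponding subalgebra contains $A_1\cup A_2=A$. So $s$ is a map with $q_is=m_i$. It is dual to a homomorphism $h:A\to\{0,1\}$ extending $h_1$ and $h_2$. But then $1=h\,\omega(a_1,a_2)=\omega(0,0)=0$. ∎

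## 6. Proof of Theorem C

For a family $X$ of objects of $Q$, write $\mathrm{Con}_Q(X)$ for the poset of congruence matrices on $X$. These matrices can be reindexed along arbitrary functions of index sets.

**Lemma 6.1.** *Suppose $Q$ and $Q'$ have the same objects, and there are order isomorphisms $\mathrm{Con}_Q(X)\cong\mathrm{Con}_{Q'}(X)$ commuting with reindexing. Then $W(Q)\cong W(Q')$.*

*Proof.* We describe $W(Q)$ using only these data. Its objects are the pairs $(X,\alpha)$ with $\alpha\in\mathrm{Con}_Q(X)$. A map $f:(X,\alpha)\to(Y,\beta)$ gives the congruence
$$\Gamma_f=\begin{pmatrix}f^\circ f&f^\circ\\f&\beta\end{pmatrix}\quad\text{on }X\sqcup Y.$$
Conversely, let $\theta=\begin{pmatrix}a&f^\circ\\f&\beta\end{pmatrix}$ be a congruence with $a\ge\alpha$. Then $\beta fa=f$, $ff^\circ\le\beta$ and $f^\circ f\le a$. So $f$ is a map exactly when $\alpha\le f^\circ f$. This is equivalent to $a=f^\circ f$, since it gives $a\le f^\circ fa=f^\circ f$.

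We claim that $a=f^\circ f$ exactly when there is a unique congruence on $X\sqcup X\sqcup Y$ that restricts to $\theta$ on both copies of $X\sqcup Y$. Such a congruence is determined by its block $d$ between the two copies of $X$. Both $d=a$ and $d=f^\circ f$ give congruences, so uniqueness implies $a=f^\circ f$. Conversely, if $a=f^\circ f$, transitivity forces
$$a=f^\circ f\le d\le ad=f^\circ fd\le f^\circ f=a.$$
This identifies the congruences $\Gamma_f$.

Finally, let $g:(Y,\beta)\to(Z,\gamma)$ be a map. A map $h$ equals $gf$ exactly when some congruence on $X\sqcup Y\sqcup Z$ restricts to $\Gamma_h$ on $X\sqcup Z$, to $\Gamma_g$ on $Y\sqcup Z$, and to a congruence $\ge\Gamma_f$ on $X\sqcup Y$. For existence take $k^\circ k$, where $k$ is the row $(gf,g,\gamma)$. Conversely, transitivity gives $gf\le h$, hence $gf=h$. ∎

Call an equivalence relation $S$ on $P_X$ *closed* if it contains $(a,b)$ whenever the maps $u$ with $(au,bu)\in S$ cover. Every $\tau\theta$ is closed, since $xy^\circ=\bigvee_u(xu)(yu)^\circ$ for any cover. Also $\tau$ commutes with reindexing.

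**Necessity.** Suppose $W(Q)$ is a topos. It is a Grothendieck topos by Lemma 2.4, and $C$ is a generating full subcategory. By Giraud's theorem [MM, Appendix], $W(Q)\simeq\mathrm{Sh}(C,J)$, where $J$ consists of the jointly epic sieves. These are the covering sieves, by Lemma 2.3(c).

The object $Z=\bigoplus X_i$ is the sheafification of $P_X$. There are order isomorphisms, successively, between:

* congruences on $Z$;
* epimorphic quotients of $Z$ (Lemma 2.3);
* internal equivalence relations on $Z$ (exactness of a topos);
* closed equivalence relations on $P_X$ (sheafification).

Their composite is $\tau$. Indeed, if $q^\circ q=\theta$, then $q\iota_ix=q\iota_jy$ exactly when $xy^\circ\le\theta_{ij}$. Hence (T1) holds. Moreover $\tau\langle S\rangle$ is the least closed equivalence relation containing $S$. That is the $J$-closure of $S$, which gives (T2).

**Sufficiency.** Assume (T1) and (T2), and let $J$ consist of the covering sieves. Maximal sieves cover, and the transitivity axiom holds because composition preserves joins.

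For stability, let $K$ be a covering sieve on $Y$ and let $f:U\to Y$ be a map. On $P_{(Y,Y,Y)}$, let $S$ relate $(i,x)$ to $(j,y)$ when $x=y$ and either $i=j$ or $x\in K$. Then $\langle S\rangle_{12}\ge\bigvee_{x\in K}xx^\circ=1$. So $\tau\langle S\rangle$ relates $(1,f)$ to $(2,f)$, and (T2) says that $f^*K$ covers. Thus $J$ is a Grothendieck topology.

For every family $X$, the function $\tau$ reflects order, by (T1) applied to pairs of indices. Let $S$ be a closed equivalence relation on $P_X$. By (T2), its restriction along each triple of indices is $\tau$ of a congruence. Since $\tau$ is injective, these $3\times3$ matrices are compatible with reindexing, so they assemble into one matrix $\theta$. Each congruence axiom involves at most three indices. Hence $\theta$ is a congruence, and $\tau\theta=S$.

The closed equivalence relations on $P_X$ are precisely the congruence matrices over $\mathcal R(C,J)$, whose arrows are the closed subpresheaves of products of two representables. Lemma 6.1 and Walters' theorem ([Wa]; [HS2, §3]) now give
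$$W(Q)\cong W(\mathcal R(C,J))\simeq\mathrm{Sh}(C,J).$$
This proves **Theorem C**. ∎

**Corollary 6.2.** *If $W(Q)$ is a topos, then every arrow $c\le1_X$ of $Q$ is a projection, and these arrows form a frame in which composition is meet.*

*Proof.* Consider the congruence $\begin{pmatrix}1&c\\c^\circ&1\end{pmatrix}$. If $xy^\circ\le c$ for maps $x,y$, then $x=y$. So replacing $c$ by $d=\bigvee\{xx^\circ\mid x\text{ a map},\ xx^\circ\le c\}$ does not change $\tau$, and (T1) gives $c=d$. A join of projections below $1$ is a projection. Finally, for $c,c'\le1$ we have $c\wedge c'=(c\wedge c')^2\le cc'\le c\wedge c'$. ∎

In particular, let $Q$ be an involutive quantale whose unit is its top element. If $\mathrm{Set}(Q)$, $\mathrm{Sh}(Q)$ or $W(DQ)$ is a topos, then $Q$ is a frame with trivial involution. Here $DQ$ is the quantaloid of diagonals [GH], which contains $Q$ fully. The corresponding result of [HuS] assumes commutativity and divisibility.

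**Example 6.3.** For an abelian group $M$, let $Q$ consist of $\emptyset$ and all cosets of subgroups. Multiplication is setwise addition, the involution is $a\mapsto-a$, and a join is the least member containing the union. This is a quantale: for nonempty subsets $X,Y$, the coset generated by $X+Y$ is the sum of the cosets generated by $X$ and by $Y$.

Every entry $a$ of a congruence matrix over the powerset quantale $\mathcal P(M)$ satisfies $a-a+a\subseteq a$, so it lies in $Q$. By Lemma 6.1, $W(Q)\cong W(\mathcal P(M))$. Since $\mathcal P(M)$ is the quantale of cribles of $M$ [HS1], this is the topos of $M$-sets. A projection matrix over $Q$ becomes a congruence once its zero rows and columns are deleted, so $\mathrm{Set}(Q)$ and $\mathrm{Sh}(Q)$ are the same topos.

For $M=\mathbb Z/3$, however, $Q$ is a five-element nondistributive lattice. So $Q$ is not a Grothendieck quantale in the sense of [HS2].

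## 7. Two applications

### Coalgebras

The coalgebras of a left exact comonad on a topos form a topos. If the comonad preserves only pullbacks along monomorphisms, they need not; compare [JPTWW]. The intrinsic axioms show that they still form a category of quantale sheaves.

**Theorem 7.1.** *Let $T$ be an accessible comonad on a Grothendieck topos $\mathcal F$ that preserves pullbacks along monomorphisms. Then the category $\mathcal E$ of $T$-coalgebras is equivalent to $\mathrm{Set}(Q)$ for a unital involutive quantale $Q$.*

*Proof.* We verify condition (4) of Theorem B. Coalgebras of an accessible comonad on a locally presentable category form a locally presentable category. The forgetful functor $U$ creates colimits and pullbacks along monomorphisms, and image factorisations lift along it. So the strong monomorphisms of $\mathcal E$ are the $m$ with $Um$ monic.

Let $G$ be the coproduct of a generating set of $\mathcal F$. Its power object is an injective cogenerator. Let $\Omega$ be the cofree coalgebra on that power object. Then $\mathcal E(X,\Omega)=\mathrm{Sub}(UX\times G)$, and (Ω1) and (Ω2) hold.

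For a subobject $S$ of $UX$, the largest subcoalgebra inside $S$ is the inverse image of $TS$ under the structure map. By the hypothesis on $T$, its formation commutes with inverse images along coalgebra morphisms. For tuples $a,b$ in $\mathrm{Sub}(UX\times G)$, put $[a\le b]=UY\times G$, where $Y$ is the largest subcoalgebra over which $a\le b$. This is natural in $X$. Given $\omega:\Omega^I\to\Omega$, the formula
$$F(a;b)=[b\le a]\wedge\big([a\le b]\Rightarrow\omega(a)\big)$$
is therefore natural. It defines a morphism with $F(a;a)=\omega(a)$.

Suppose $a\le a'$ and $b'\le b$. Then $[b\le a]\le[b'\le a']$ and $[a'\le b']\le[a\le b]$. Over $[b\le a]\wedge[a'\le b']$ we have $a=a'$, and hence $\omega(a)=\omega(a')$ by naturality. These three facts give $F(a;b)\le F(a';b')$. This proves (Ω3).

Finally, an equivalence relation in $\mathcal E^{\rm op}$ gives a jointly epic pair $j_1,j_2:X\to Z$ with a common retraction. In $\mathcal F$, the union $UZ$ of these two subobjects is the pushout of their intersection. Both the intersection and the pushout lift to $\mathcal E$. The retraction makes the two maps from the intersection to $X$ equal. So $(j_1,j_2)$ is a cokernel pair, as required. ∎

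### Von Neumann algebras

Let $Q$ be the quantale of σ-weakly closed subspaces of $B(H)$. A projection matrix over $Q$ is a σ-weakly closed $*$-subalgebra of $B(H\otimes\ell^2I)$ that is an $\ell^\infty(I)$-bimodule. Its unit commutes with $\ell^\infty(I)$. So it is a von Neumann algebra on some $\bigoplus H_i$, with $H_i\subseteq H$, containing the coordinate projections. Its commutant is an arbitrary von Neumann subalgebra of $\prod B(H_i)$.

The arrows of $\mathrm{Proj}(Q)$ are then Weaver's quantum relations between these commutants [We]. By Kornell's theorem [K], the maps correspond contravariantly to normal unital $*$-homomorphisms. Theorem A therefore shows that the von Neumann algebras with a separating family of normal representations on subspaces of $H$ form, up to equivalence, the variety generated by the single lattice $Q$ with its negations.
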